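\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\VCSP}[1]{\mathrm{VCSP}(#1)}
\newcommand{\MinCSP}[1]{\mathrm{Min\,CSP}(#1)}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\lp}{\mathsf{Opt}_{\mathsf{LP}}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TF}{\mathrm{TFNP}_1}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ta}{\mathbf{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\begin{frontmatter}

\title{Approximating Finite-Valued CSPs up to the Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well a finite-valued constraint satisfaction problem can be approximated when its basic LP relaxation has a finite integrality gap. Dalmau, Krokhin and Manokaran characterized finiteness of the gap, for languages with equality, by Lipschitz distributions on symmetric polymorphisms. They asked for a stronger characterization that yields efficient rounding. We give one for non-uniform algorithms. It holds for every finite-valued language and has the sharp constant: the gap is at most $\alpha$ if and only if polynomial-size circuits round the LP within a factor $(1+\epsilon)\alpha$, even for inverse-polynomial $\epsilon$. For languages with equality this determines the approximation threshold for circuits, assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. We then show that the non-uniformity can be removed for all languages if and only if every total NP search problem with unary input is solvable in polynomial time. Finally, unless $\mathrm{EXP}=\mathrm{NEXP}\cap\mathrm{coNEXP}$, there are languages with equality and arbitrarily large finite gap $\alpha$ for which the best ratio of a polynomial-time approximation algorithm is exactly $\alpha^2$.
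\end{abstract}

\end{frontmatter}

\section{Introduction}

In a constraint satisfaction problem (CSP), variables must be given labels from a finite domain, subject to constraints that each involve a few variables. A common way to study such problems is to fix the set $\Gamma$ of available constraint types, called the constraint language, and to ask how the complexity depends on $\Gamma$. When $\Gamma$ consists of relations and one minimizes the weight of the violated constraints, the problem is called $\MinCSP\Gamma$. Replacing relations by cost functions with values in $[0,1]$ gives the finite-valued problem $\VCSP\Gamma$. Vertex Cover and Multiway Cut with a fixed number of terminals are typical examples.

An optimization problem poses two tasks: to \emph{estimate} the optimal value, and to \emph{approximate}, that is, to find an assignment whose value is near the optimum. For maximization CSPs the two tasks have the same threshold under the Unique Games Conjecture (UGC). Raghavendra~\cite{Rag} showed that one cannot beat the integrality gap of a semidefinite relaxation, and that relaxation can be rounded to within any $\epsilon>0$ of its gap~\cite{Rag,RS}. The rounding makes a small additive error. In a minimization problem this error may be far larger than the optimum, so the method does not carry over. The subject of this paper is whether the integrality gap of $\VCSP\Gamma$ can nevertheless be attained by an algorithm.

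{\bf Related Work.}
Suppose that $\Gamma$ contains equality. Ene, Vondr\'ak and Wu~\cite{EVW}, extending~\cite{MNRS}, proved under the UGC that the integrality gap of the basic linear program (BLP) is the threshold for estimating $\VCSP\Gamma$. The conference version of~\cite{EVW} also claimed an efficient algorithm that rounds BLP to within $\epsilon$ of its gap. This claim was withdrawn in the full version. A proof of the UGC has recently been announced~\cite{UG}; we keep the conjecture as a hypothesis where it is needed.

Dalmau, Krokhin and Manokaran~\cite{DKM} proved that a Min CSP with equality has a finite gap exactly when it has Lipschitz distributions on symmetric polymorphisms of all arities. They round an LP solution with an operation whose arity is a common denominator of that solution. This arity can be exponential, and they obtained efficient algorithms only for particular families of languages. They conjectured that a finite gap always gives a constant-factor approximation, and suggested strengthening their characterization so that its distributions can be sampled efficiently. Rounding schemes that match the gap, with no bound on their running time, were known earlier for Multiway Cut~\cite{KKSTY}. The languages with gap $1$ are described in~\cite{KTZ}. For recent work on constant-factor approximation in the presence of hard constraints, see~\cite{DHL,KZ}.

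Feige and Jozeph~\cite{FJ} used total search problems to separate estimation from approximation for general NP optimization problems. The work closest to our lower bounds is that of Larrauri~\cite{Lar}. He showed that, for promise CSPs decided by BLP, finding a solution to an instance accepted by BLP can be as hard as any total NP search problem. We borrow his idea of encoding such problems by tilings and recovering the coordinates of a tile from LP values. Our setting has two further requirements. A finite gap with equality forces the rounding to be Lipschitz. Also, a lower bound for approximation needs instances with a good integral solution, and not just a good fractional one.

{\bf Contributions.}
We strengthen the characterization of~\cite{DKM} to one that applies to all finite-valued languages, preserves the exact constant, and gives polynomial-size circuits (Theorem~\ref{thm:main}). The main point is that operations of arity linear in the number of constraints suffice, whatever the weights are. This proves the approximation conjecture of~\cite{DKM} and the withdrawn claim of~\cite{EVW} for non-uniform algorithms. For languages with equality, the ratio is optimal under the hypotheses of Corollary~\ref{cor:threshold}.

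We then show that the uniform version of the claim of~\cite{EVW} is equivalent to the polynomial-time solvability of all total NP search problems with unary input. Under a standard complexity assumption it fails by an unbounded factor: for some languages with gap $\alpha$, no polynomial-time algorithm achieves a ratio below $\alpha^2$, whether or not it uses the LP (Theorem~\ref{thm:hard} and Corollaries~\ref{cor:equiv} and~\ref{cor:exp}).

\section{Preliminaries}

A \emph{language} on a finite set $A$ is a finite set $\Gamma$ of functions $\varrho:A^r\to[0,1]\cap\mathbb Q$, where the arity $r$ may depend on $\varrho$. An instance $I$ of $\VCSP\Gamma$ has a finite set $V$ of variables and a list of constraints $C=\varrho(v_1,\dots,v_r)$, where $\varrho\in\Gamma$, each with a positive rational weight $w_C$. A variable may occur several times in a constraint. The \emph{value} of an assignment $s:V\to A$ is $\sum_C w_C\,\varrho(s(v_1),\dots,s(v_r))$, and $\opt(I)$ is the least value.

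We identify a relation with the function that is $0$ on the relation and $1$ elsewhere. Thus Min CSPs correspond to $\{0,1\}$-valued languages. The equality relation on $A$ is denoted by $\eq_A$.

\subsection{Basic linear program}

Let $\Delta(X)$ be the set of probability distributions on a finite set $X$, and let $\Delta_N(X)$ consist of those whose probabilities are multiples of $1/N$. For $\mu\in\Delta(A^r)$ we write $\mu_1,\dots,\mu_r$ for the marginals, and we put $\varrho(\mu)=\Ex_{\ta\sim\mu}\,\varrho(\ta)$.

A solution of BLP for $I$ consists of $p_v\in\Delta(A)$ for each variable $v$ and, for each constraint $C=\varrho(v_1,\dots,v_r)$, a distribution $p_C\in\Delta(A^r)$ with marginals $p_{v_1},\dots,p_{v_r}$. The minimum of $\sum_C w_C\,\varrho(p_C)$ is denoted by $\lp(I)$. It is at most $\opt(I)$, and a solution attaining it can be found in polynomial time. The \emph{integrality gap} $\gap(\Gamma)$ is the least $\alpha\ge1$ such that $\opt(I)\le\alpha\,\lp(I)$ for all $I$, or $\infty$ if there is none.

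A \emph{$\beta$-approximation} is an algorithm that always returns an assignment of value at most $\beta\,\opt(I)$. It is a \emph{$\beta$-rounding} if the value is always at most $\beta\,\lp(I)$.

\begin{theorem}[\cite{EVW}, as formulated in \cite{DKM}]\label{thm:evw}
Assume the UGC. If $\eq_A\in\Gamma$ and $1\le\beta<\gap(\Gamma)$, then approximating $\VCSP\Gamma$ within a factor $\beta$ is NP-hard.
\end{theorem}

\subsection{Algebra}

An operation $A^N\to A$ is \emph{symmetric} if it does not depend on the order of its arguments. We regard it as a map $g:\Delta_N(A)\to A$, so that its table has at most $(N+1)^{|A|}$ entries. It is a \emph{polymorphism} of a relation $R\subseteq A^r$ if $(g(\mu_1),\dots,g(\mu_r))\in R$ for all $\mu\in\Delta_N(R)$.

An $N$-ary \emph{symmetric fractional operation} is a distribution $\phi$ on $N$-ary symmetric operations. It is \emph{$c$-Lipschitz} if, for all $p,q\in\Delta_N(A)$,
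\[
\Pr_{g\sim\phi}\{g(p)\ne g(q)\}\le c\,\max_{a\in A}|p(a)-q(a)|.
\]

\begin{theorem}[\cite{DKM}]\label{thm:dkm}
Let $\Gamma$ be a $\{0,1\}$-valued language containing $\eq_A$. Then $\gap(\Gamma)$ is finite if and only if, for some $c$ and all $N$, there is an $N$-ary $c$-Lipschitz symmetric fractional operation supported on polymorphisms of $\Gamma$.
\end{theorem}

Adapting a notion from the proof of this theorem, we call $\phi$ \emph{$\alpha$-bounded for $\Gamma$} if
\begin{equation}\label{eq:bounded}
\Ex_{g\sim\phi}\,\varrho(g(\mu_1),\dots,g(\mu_r))\le\alpha\,\varrho(\mu)
\end{equation}
for every $\varrho\in\Gamma$, of arity $r$ say, and every $\mu\in\Delta_N(A^r)$. In the setting of Theorem~\ref{thm:dkm}, such a $\phi$ is supported on polymorphisms (take $\varrho(\mu)=0$) and is $\alpha|A|$-Lipschitz (take $\varrho=\eq_A$ and a maximal coupling $\mu$).

\subsection{Search problems and tilings}

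An algorithm has \emph{polynomial advice} if, on inputs of length $n$, it is also given a string of length $n^{O(1)}$ that depends only on $n$. Polynomial time with polynomial advice is equivalent to polynomial-size circuits. Unless advice is mentioned, algorithms are uniform and deterministic. \emph{Quasi-polynomial} means $2^{(\log n)^{O(1)}}$.

A problem in $\TF$ assigns to each $m\ge1$ a non-empty set of \emph{witnesses}. These are strings of length $m^{O(1)}$ that can be recognized in time $m^{O(1)}$. The task is to find a witness, given $m$ in unary.

A \emph{tile system} consists of a finite set $\Sigma$, relations $H_1,H_2\subseteq\Sigma^2$ and a corner tile $\sigma_0\in\Sigma$. A \emph{tiling} of the quadrant $\mathbb Z_{\ge0}^2$, or of the square $\{0,\dots,t-1\}^2$ of side $t$, is a map $T$ from that set to $\Sigma$ such that $T(0,0)=\sigma_0$ and, whenever the arguments lie in the set,
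\[
(T(a,b),T(a+1,b))\in H_1,\qquad (T(a,b),T(a,b+1))\in H_2 .
\]
The next lemma rests on the classical simulation of machines by tilings. Its application to $\TF$ is from~\cite{Lar}.

\begin{lemma}\label{le:tiles}
For every problem $Q\in\TF$ there are a tile system and a polynomial $\pi$ with the following properties. The quadrant has a tiling, and a witness for $m$ can be computed in polynomial time from any tiling of a square of side at least $\pi(m)$.
\end{lemma}

\begin{proof}
Take a nondeterministic machine with a single one-way infinite tape, initially blank, whose first move is deterministic. For $m=1,2,\dots$ it guesses a string and checks whether it is a witness for $m$, halting if it is not. The machine has an infinite run. For some polynomial $t$, every run that lasts $t(m)$ steps has verified a witness for $m$.

Describe a cell of a configuration by its tape symbol together with, if the head is there, the transition to be applied next. A tile is a triple of such descriptions and a flag. The tile at $(a,b)$ is meant to show cells $a-1,a,a+1$ at time $b$, with a marker $\#$ for cell $-1$. Flagged tiles have a blank third cell, and $\sigma_0$ is the flagged tile showing the start of the initial configuration. Horizontal neighbours must agree on their overlap and on the flag. For vertical neighbours, the upper tile is unflagged, it begins with $\#$ exactly when the lower one does, and its middle cell is a possible successor of the lower triple.

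An infinite run tiles the quadrant. In a tiling of a square of side $t'$, induction on $b<t'/2$ shows that the first $t'-b$ tiles of row $b$ describe the configuration at time $b$ of a single run. So $\pi=2t+2$ will do.
\end{proof}

\section{Results}

We state the results in Subsection~\ref{sec:statements} and prove them in the subsections that follow.

\subsection{Formal statements of main results}\label{sec:statements}

\begin{theorem}\label{thm:main}
For every language $\Gamma$ and every real $\alpha\ge1$, the following are equivalent:
\begin{enumerate}
\item $\gap(\Gamma)\le\alpha$.
\item For every $N$, there is an $N$-ary symmetric fractional operation that is $\alpha$-bounded for $\Gamma$ and whose support has size polynomial in $N$.
\item There is a polynomial-time algorithm with polynomial advice that, given an instance $I$ of $\VCSP\Gamma$ and an integer $t\ge1$ in unary, returns an assignment of value at most $(1+1/t)\,\alpha\,\lp(I)$.
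\end{enumerate}
\end{theorem}

Apart from the bound on the support, the equivalence of (1) and (2) is essentially Lemma~2 of~\cite{DKM}. The new condition is (3). Together with Theorem~\ref{thm:evw}, it locates the approximation threshold.

\begin{corollary}\label{cor:threshold}
Let $\alpha=\gap(\Gamma)$ be finite. Then $\VCSP\Gamma$ has a $\beta$-approximation by polynomial-size circuits for every $\beta>\alpha$, and also for $\beta=\alpha$ if $\Gamma$ is $\{0,1\}$-valued. If $\eq_A\in\Gamma$, the UGC holds and $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, then it has none for any $\beta<\alpha$.
\end{corollary}

For rational $\alpha$, computing the advice in Theorem~\ref{thm:main} is a problem in $\TF$. Our second theorem shows that, as $\Gamma$ varies, the whole of this class is needed.

\begin{theorem}\label{thm:hard}
Let $Q\in\TF$ and let $\alpha>1$ be rational. There is a language $\Gamma$ with $\gap(\Gamma)=\alpha$, containing the equality relation if $\alpha\ge331$, such that the following hold for every $\beta<\alpha^2$.
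\begin{enumerate}
\item If $\VCSP\Gamma$ has a polynomial-time $\beta$-rounding, then $Q$ is solvable in polynomial time.
\item If $\VCSP\Gamma$ has a quasi-polynomial-time $\beta$-approximation, then $Q$ is solvable in quasi-polynomial time.
\end{enumerate}
On the other hand, $\VCSP\Gamma$ has a polynomial-time $\alpha^2$-rounding.
\end{theorem}

\begin{corollary}\label{cor:equiv}
The following are equivalent:
\begin{enumerate}
\item Every language $\Gamma$ has a polynomial-time $\beta$-rounding for every real $\beta>\gap(\Gamma)$.
\item Every language $\Gamma$ with equality and with $1<\gap(\Gamma)<\infty$ has a polynomial-time $\beta$-rounding for some $\beta<\gap(\Gamma)^2$.
\item Every problem in $\TF$ is solvable in polynomial time.
\end{enumerate}
The three statements obtained by replacing ``rounding'' with ``approximation'' and ``polynomial'' with ``quasi-polynomial'' are also equivalent to each other.
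\end{corollary}

\begin{corollary}\label{cor:exp}
Assume that $\mathrm{EXP}\ne\mathrm{NEXP}\cap\mathrm{coNEXP}$. For every rational $\alpha\ge331$ there is a language $\Gamma$ with equality such that $\gap(\Gamma)=\alpha$ and $\VCSP\Gamma$ has a polynomial-time $\beta$-approximation if and only if $\beta\ge\alpha^2$.
\end{corollary}

Theorem~\ref{thm:hard} and these two corollaries do not use the UGC.

\subsection{Bounded integrality gaps}

In this subsection and the next, $K$ is the largest arity in $\Gamma$, and $\kappa$ is the least positive value of a function in $\Gamma$ (or $1$ if there is none). The duality argument below is the one used in~\cite{KTZ,DKM}.

\begin{lemma}\label{le:support}
If $\gap(\Gamma)\le\alpha$, then for every $N$ there is an $N$-ary $\alpha$-bounded symmetric fractional operation with at most $1+|\Gamma|(N+1)^{|A|^K}$ operations in its support. For fixed $\Gamma$ and fixed rational $\alpha$, finding one is a problem in $\TF$.
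\end{lemma}

\begin{proof}
Consider the matrix with a row for each pair $(\varrho,\mu)$ in~\eqref{eq:bounded}, a column for each $g:\Delta_N(A)\to A$, and entries
\[
\varrho(g(\mu_1),\dots,g(\mu_r))-\alpha\,\varrho(\mu).
\]
Let $y$ be a rational distribution on the rows. Form an instance with variable set $\Delta_N(A)$ that has, for each row in the support of $y$, the constraint $\varrho(\mu_1,\dots,\mu_r)$ with weight $y(\varrho,\mu)$. Taking $p_v=v$ and $p_C=\mu$ gives an LP solution of value $\sum y(\varrho,\mu)\varrho(\mu)$. Since $\gap(\Gamma)\le\alpha$, some column has non-positive $y$-average. There are finitely many columns, so by continuity this also holds for real $y$. The minimax theorem now gives a distribution $\phi$ satisfying~\eqref{eq:bounded}.

Choose $\phi$ to be a vertex of the polytope of all such distributions. Its support has size at most one more than the number of rows, which gives the stated bound. If $\alpha$ is rational, then by Cramer's rule its probabilities have $N^{O(1)}$ bits. A list of tables and probabilities can be checked against all the inequalities~\eqref{eq:bounded} in polynomial time.
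\end{proof}

\subsection{Algorithms}

Moving an LP solution to the grid $\Delta_N(A)$ adds an error of order $1/N$ to each constraint. For a constraint with a very large weight and a very small LP cost, this error is too large to be paid in expectation. But such constraints are rarely violated, so we can condition on satisfying all of them.

\begin{lemma}\label{le:round}
Let $I$ have $m\ge1$ constraints, let $0<\epsilon\le1$, and let
\[
N\ge\frac{18\,\alpha\,|A|^K m}{\kappa\,\epsilon^2}.
\]
Let $\phi$ be $N$-ary and $\alpha$-bounded for $\Gamma$, and let $p$ be an optimal solution of BLP for $I$. For each variable $v$, choose $q_v\in\Delta_N(A)$ with $Nq_v(a)\ge\lfloor Np_v(a)\rfloor$ for all $a$. Then, for some $g$ in the support of $\phi$, the assignment $v\mapsto g(q_v)$ has value at most $(1+\epsilon)\,\alpha\,\lp(I)$.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/3$ and $\gamma=\eta\kappa/(2\alpha m)$, so that $|A|^K/N\le\eta\gamma$.

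Fix a constraint $C=\varrho(v_1,\dots,v_r)$ and take $\lfloor Np_C(\ta)\rfloor$ copies of each $\ta\in A^r$. This gives $N-d$ tuples, where $0\le d\le|A|^K$. The number of them with $i$th entry $a$ is an integer not exceeding $Np_{v_i}(a)$, so it is at most $Nq_{v_i}(a)$. In each coordinate $i$, therefore, exactly $d$ entries are missing from the multiset described by $q_{v_i}$. Arrange the missing entries into $d$ more tuples in any way. We obtain $\mu\in\Delta_N(A^r)$ with marginals $q_{v_1},\dots,q_{v_r}$ and with $\varrho(\mu)\le\varrho(p_C)+\eta\gamma$. Hence the random cost $Z_C=\varrho(g(q_{v_1}),\dots,g(q_{v_r}))$, where $g\sim\phi$, satisfies
\[
\Ex\,Z_C\le\alpha\,(\varrho(p_C)+\eta\gamma).
\]

Call $C$ \emph{small} if $\varrho(p_C)<\gamma$. For a small constraint, $\Pr\{Z_C>0\}\le2\alpha\gamma/\kappa=\eta/m$. So with probability at least $1-\eta$ all small constraints have cost $0$. Every other constraint satisfies $\Ex\,Z_C\le(1+\eta)\,\alpha\,\varrho(p_C)$. Costs are non-negative, so, conditioned on all small constraints having cost $0$, the expected value of the assignment is at most
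\[
\frac{1+\eta}{1-\eta}\,\alpha\,\lp(I)\le(1+\epsilon)\,\alpha\,\lp(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Lemma~\ref{le:support} gives $(1)\Rightarrow(2)$, and letting $t\to\infty$ gives $(3)\Rightarrow(1)$. Assume (2). For inputs of length $n$, put $N=\lceil18\alpha|A|^Kn^3/\kappa\rceil$. The advice consists of $N$ and the tables of the operations in the support of the $N$-ary fractional operation. The algorithm solves BLP, computes the $q_v$, tries every table, and returns the best assignment. Since $m,t\le n$, Lemma~\ref{le:round} applies with $\epsilon=1/t$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:threshold})]
By Theorems~\ref{thm:evw} and~\ref{thm:main}, only the case $\beta=\alpha$ for a Min CSP remains. If $\alpha=1$, an optimal assignment can be found in polynomial time~\cite{KTZ}. Let $\alpha>1$, let $I$ have $m$ constraints, and put $t=m\lceil\alpha/(\alpha-1)\rceil$. Run the algorithm of Theorem~\ref{thm:main} on $I$ and on each instance obtained by deleting one constraint. Return the assignment that is best for $I$.

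If $\opt(I)=0$, the first run is optimal. Otherwise an optimal assignment violates a constraint of weight $w\ge\opt(I)/m$. The run in which this constraint is deleted gives an assignment whose value in $I$ is at most
\[
w+(1+1/t)\,\alpha\,(\opt(I)-w)\le\alpha\,\opt(I)+\frac{\alpha\,\opt(I)}{t}-(\alpha-1)w\le\alpha\,\opt(I).\qedhere
\]
\end{proof}

\subsection{A language that encodes a search problem}

We now construct the language of Theorem~\ref{thm:hard}. It has three kinds of labels: cheap Boolean labels, labels of intermediate cost that display parts of a tiling, and an expensive default label. A fractional Boolean label describes an interval, called the window, and two further numbers. When a random threshold falls in the window, the rounding measures these numbers in units comparable to the length of the window and looks up the tiles at that position. A short window gives a very sensitive measurement, but it is hit with proportionally small probability. This keeps the rounding Lipschitz.

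Fix $Q$ and $\alpha$. Take the tile system of Lemma~\ref{le:tiles} and fix a tiling $T$ of the quadrant. Put $M=6^{23}$. A \emph{seed} is a triple $\omega=(\theta,\psi,\zeta)\in[0,1)^3$. For $x=(w,w',y,y')\in[0,1]^4$ we define a label $g_\omega(x)$. If $\theta\notin[w,w')$, then $g_\omega(x)=\off$. Otherwise put
\[
\ell=w'-w,\qquad h=\tfrac1{40}\,2^{\lfloor\psi+\log_2\ell\rfloor},\qquad\pos(z)=\lfloor z/h+\zeta\rfloor,
\]
and let $g_\omega(x)=(\lambda,P)$. Here $\lambda$ is the integer in $[-M,M]$ nearest to $\pos(y')-\pos(y)$, and $P$ is the \emph{patch}
\[
P(i,j)=T(\pos(y)+i,\ \pos(y')+j)\qquad(0\le i,j<15).
\]
We call $h$ the \emph{step}. The function $\pos$ is non-decreasing, $\pos(0)=0$, and
\begin{equation}\label{eq:step}
\frac{\ell}{80}<h<\frac{\ell}{20},\qquad
\Bigl|\pos(z')-\pos(z)-\frac{z'-z}{h}\Bigr|<1 .
\end{equation}
Let $B$ be the set of all labels $g_\omega(x)$. It is finite.

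\begin{lemma}\label{le:lip}
If $x,\tilde x\in[0,1]^4$ differ by at most $\delta$ in each coordinate, then $\Pr\{g_\omega(x)\ne g_\omega(\tilde x)\}\le165\,\delta$ for a uniformly random seed $\omega$.
\end{lemma}

\begin{proof}
With probability at most $2\delta$, exactly one of the labels is $\off$. We may assume that the window lengths satisfy $\ell\le\tilde\ell$, and that $\ell>0$, since otherwise $g_\omega(x)$ is always $\off$. The event that neither label is $\off$ depends only on $\theta$ and has probability at most $\ell$. Condition on it. Over the choice of $\psi$, the two steps differ with probability at most $\log_2(\tilde\ell/\ell)\le2\delta/(\ell\ln2)\le3\delta/\ell$. If they agree, then over the choice of $\zeta$ we have $\pos(y)\ne\pos(\tilde y)$ with probability at most $\delta/h\le80\delta/\ell$, and likewise for $y'$. In all remaining cases the labels agree. The total is at most $2\delta+3\delta+160\delta$.
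\end{proof}

Let $E=\{0,1\}^4$, and let $A$ be the disjoint union of $E$, $B$ and $\{*\}$. Put $r_0=24^4$ and $c_0=1+165r_0$. For a relation $R\subseteq E^r$, let $\conv(R)\subseteq([0,1]^4)^r$ be its convex hull, and define
\[
\widehat R=\{(g_\omega(x^1),\dots,g_\omega(x^r)) : (x^1,\dots,x^r)\in\conv(R),\ \omega\text{ a seed}\}\subseteq B^r,
\]
\[
\varrho_R(\ta)=
\begin{cases}
0&\text{if }\ta\in R\cup\widehat R\cup\{(*,\dots,*)\},\\
1&\text{if }\ta\notin R\text{ and some entry of }\ta\text{ is in }E,\\
1/c_0&\text{otherwise.}
\end{cases}
\]
Let $u$ be the unary function equal to $\alpha^{-2}$ on $E$, to $\alpha^{-1}$ on $B$, and to $1$ at $*$. The language $\Gamma$ consists of $u$, the functions $\varrho_R$ for all relations $R$ on $E$ of arity at most $r_0$, and, if $\alpha\ge331$, the relation $\eq_A$.

\begin{lemma}\label{le:gap}
We have $\gap(\Gamma)=\alpha$, and assigning $*$ to every variable is an $\alpha^2$-rounding.
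\end{lemma}

\begin{proof}
The constant assignment $*$ pays only for the constraints $u(v)$. It pays $1$ for each of them, where the LP pays at least $\alpha^{-2}$. This proves the second claim.

For the lower bound on the gap, take distinct $a,b\in E$ and $R=\{(a,b),(b,a)\}$. The instance with the constraints $u(v)$ and $\varrho_R(v,v)$, both of weight $1$, has LP value $\alpha^{-2}$. Every assignment has value at least $\alpha^{-1}$.

For the upper bound we define a random map $G:\Delta(A)\to A$ that satisfies~\eqref{eq:bounded} for all distributions $\mu$. Applying it to an optimal LP solution then gives $\gap(\Gamma)\le\alpha$. If $p(E)>0$, let $x(p)\in[0,1]^4$ be the mean of $p$ conditioned on $E$. Choose a seed $\omega$ and a number $\tau\in[0,1)$ uniformly and independently, and put
\[
G(p)=
\begin{cases}
g_\omega(x(p))&\text{if }\tau<p(E),\\
*&\text{otherwise.}
\end{cases}
\]
For the unary function, $\Ex\,u(G(p))=p(E)/\alpha+1-p(E)\le\alpha\,u(p)$.

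Now let $R\subseteq E^r$ and $\mu\in\Delta(A^r)$. Put $e=\mu(R)$, and let $\delta$ be the mass of the tuples outside $R$ that have an entry in $E$. We claim that
\begin{equation}\label{eq:fail}
\Pr\bigl\{(G(\mu_1),\dots,G(\mu_r))\notin\widehat R\cup\{(*,\dots,*)\}\bigr\}\le(1+165r)\,\delta .
\end{equation}
We have $e\le\mu_i(E)\le e+\delta$ for all $i$. If $\tau\ge e+\delta$, every output is $*$. The case $e\le\tau<e+\delta$ has probability at most $\delta$. It remains to consider the case $\tau<e$, which has probability $e$. Let $(x^1,\dots,x^r)\in\conv(R)$ be the mean of $\mu$ conditioned on $R$. The point $x(\mu_i)$ is a convex combination of $x^i$ and a point of $[0,1]^4$, and the latter has coefficient at most $\delta/e$. By Lemma~\ref{le:lip}, the output equals $(g_\omega(x^1),\dots,g_\omega(x^r))\in\widehat R$ except with conditional probability at most $165r\delta/e$. This proves~\eqref{eq:fail}.

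The outputs of $G$ avoid $E$, so the expected cost of $\varrho_R$ is at most $(1+165r)\delta/c_0\le\delta\le\varrho_R(\mu)$. For $\eq_A$, apply~\eqref{eq:fail} to $R=\eq_E$. Then $\widehat R\subseteq\eq_B$ and $\delta\le\eq_A(\mu)$, so the expected cost is at most $331\eq_A(\mu)$.
\end{proof}

\subsection{Hardness result}

An assignment with labels in $B$ makes local claims about the lengths of intervals. Our instances offer many ways to split each interval, one for each variable of a formula. If all the splits of an interval are claimed to be unbalanced, then they spell out a satisfying assignment. If balanced splits are always available, then they lead to a short window, and the labels for that window display a large tiling.

Let $F$ be a 3-CNF formula in the variables $b_1,\dots,b_n$, where a clause may repeat a literal, and let $k\ge1$. We build two rooted trees of depth $k$, the \emph{window tree} and the \emph{ruler tree}. Their nodes are called \emph{intervals}. Each interval has an ordered pair of \emph{ends}, which are formal symbols called \emph{points}. Both roots have ends $(\zero,\one)$. For each interval $J$ of depth less than $k$, with ends $(y,y')$, and each $i\le n$, create a new point $z_{J,i}$ and two children of $J$:
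\[
J[b_i]\text{ with ends }(y,z_{J,i}),\qquad J[\neg b_i]\text{ with ends }(z_{J,i},y').
\]
For a set $X$ of points, a map $\xi:X\to[0,1]$ is \emph{ordered} if it satisfies those of the conditions
\[
\xi(\zero)=0,\qquad\xi(\one)=1,\qquad\xi(y)\le\xi(z_{J,i})\le\xi(y')
\]
that involve only points of $X$. We apply $\xi$ to tuples componentwise.

The variables of the instance $I(F,k)$ are all $4$-tuples of points. For intervals $W$ and $J$, the variable $(W,J)$ lists the ends of $W$ followed by those of $J$. There are three kinds of constraints.

\begin{itemize}
\item \emph{Order constraints.} For each non-empty set $X$ of at most $24$ points, apply $\varrho_{R_X}$ with weight $c_0$ to the variables in $X^4$, where
\[
R_X=\{(\xi(v))_{v\in X^4} : \xi:X\to\{0,1\}\text{ is ordered}\}.
\]
\item \emph{Clause constraints.} Let $S$ consist of the tuples $(x^0,\dots,x^3)\in E^4$, with $x^j=(w_j,w'_j,y_j,y'_j)$, such that the four pairs $(w_j,w'_j)$ coincide and
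\[
y'_0-y_0\le\sum_{j=1}^3(y'_j-y_j).
\]
Let $W$ be in the window tree, and let $J$ be an interval of depth less than $k$ that is either $W$ itself or in the ruler tree. For each such pair and each clause $L_1\vee L_2\vee L_3$ of $F$, apply $\varrho_S$ with weight $c_0$ to
\[
(W,J),\quad(W,J[L_1]),\quad(W,J[L_2]),\quad(W,J[L_3]).
\]
\item One constraint $u(v_0)$ of weight $1$, where $v_0=(\zero,\one,\zero,\one)$.
\end{itemize}

The instance can be built in time $(2n)^{O(k)}|F|^{O(1)}$. Let $F_0$ be the unsatisfiable formula $(b_1\vee b_1\vee b_1)\wedge(\neg b_1\vee\neg b_1\vee\neg b_1)$.

\begin{lemma}\label{le:complete}
If $F$ is satisfiable, then $\opt(I(F,k))=\alpha^{-2}$. Moreover, $\lp(I(F_0,k))=\alpha^{-2}$.
\end{lemma}

\begin{proof}
Both quantities are at least $\alpha^{-2}$ because of $u$. Suppose that a truth assignment $a_J$ is chosen for each non-leaf interval $J$. Define an ordered $\{0,1\}$-valued map $\xi$ on all points, working down from the roots: if $J$ has ends $(y,y')$, let $\xi(z_{J,i})$ be $\xi(y')$ when $a_J$ makes $b_i$ true, and $\xi(y)$ otherwise. Under $\xi$, the child $J[L]$ has the same length as $J$ if $a_J$ makes $L$ true, and has length $0$ otherwise. If every $a_J$ satisfies $F$, then the assignment $v\mapsto\xi(v)$ has cost $0$ on all order and clause constraints. This proves the first claim.

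For $F_0$, choose the bits $a_J$ uniformly and independently. Use the resulting distribution of $\xi$ for all variables, all order constraints and $u$. Consider a clause constraint for $W$, $J$ and $L\vee L\vee L$. Let $\xi'$ be obtained like $\xi$, but with the bit $a_J$ flipped. Then $\xi'$ has the same distribution as $\xi$. It agrees with $\xi$ on the ends of $J$, and also on those of $W$, since $W$ is $J$ or lies in the other tree. One of the two values of $a_J$ makes $L$ true. Hence the random tuple
\[
\bigl(\xi(W,J),\ \xi(W,J[L]),\ \xi'(W,J[L]),\ \xi(W,J[L])\bigr)
\]
lies in $S$, and it has the required marginals.
\end{proof}

\begin{lemma}\label{le:sound}
Let $d\ge1$ and $k=161d$. From an assignment $s$ of value less than $1$ for $I(F,k)$ one can compute, in time polynomial in the size of the instance, either a satisfying assignment of $F$ or a tiling of a square of side at least $2^d$.
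\end{lemma}

We prepare the proof with an observation and two lemmas. Fix $s$ as in the statement. Every order or clause constraint has cost $0$, since otherwise it contributes at least $1$. Also $s(v_0)\ne*$. Any two variables occur in a common order constraint, so $s$ takes all its values in $E$ or all its values in $B$. In the first case, compose $s$ with $g_\omega|_E$ for one fixed seed; this is a fixed finite map, and it sends each $R$ into $\widehat R$. So we may assume that $s$ takes values in $B$. A convex combination of ordered maps is ordered, and hence the order constraints give the following.

\begin{observation}\label{obs:real}
For every set $X$ of at most $24$ points there are a seed $\omega$ and an ordered map $\xi:X\to[0,1]$ such that $s(v)=g_\omega(\xi(v))$ for all $v\in X^4$.
\end{observation}

We call $(\omega,\xi)$ a \emph{realization} of $X$. Different sets may have unrelated realizations, and realizations are used only in the analysis. In a realization, the \emph{real length} of an interval with ends $(y,y')$ is $\xi(y')-\xi(y)$.

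An interval $W$ of the window tree, with ends $(w,w')$, is \emph{open} if $s(W,W)\ne\off$. In any realization of a set containing $w$ and $w'$, this is equivalent to $\xi(w)\le\theta<\xi(w')$. So the root is open. Moreover, if $W$ is open, then no variable beginning with $w,w'$ has the label $\off$. In this case we write $\lambda_W(J)$ for the first component of $s(W,J)$. By~\eqref{eq:step},
\begin{equation}\label{eq:own}
20\le\lambda_W(W)\le80 .
\end{equation}

\begin{lemma}\label{le:split}
Let $W$ be open, and let $J$ be an interval of depth less than $k$ that is $W$ or lies in the ruler tree. Suppose that $\lambda=\lambda_W(J)$ satisfies $16\le\lambda<M$. Then one can find either a satisfying assignment of $F$, or an index $i$ such that $\lambda_W(J[b_i])$ and $\lambda_W(J[\neg b_i])$ both lie in $[\lambda/4,3\lambda/4]$.
\end{lemma}

\begin{proof}
For each $i$, realize the ends of $W$ and $J$ together with $z_{J,i}$. Since $\pos$ is non-decreasing and $\lambda$ has not been truncated, $\lambda_W(J[b_i])$ and $\lambda_W(J[\neg b_i])$ are non-negative and have sum $\lambda$. Suppose that no index is as required. Then for each $i$ exactly one of these two numbers is less than $\lambda/4$. We get a truth assignment by declaring a literal $L$ false when $\lambda_W(J[L])<\lambda/4$.

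Suppose that it falsifies a clause. The labels in the corresponding clause constraint form a tuple of $\widehat S$. They therefore come from one seed and a point of $\conv(S)$. The four windows of this point coincide, so they have a common step $h$. By~\eqref{eq:step} and the inequality defining $S$,
\[
(\lambda-1)h<y'_0-y_0\le\sum_{j=1}^3(y'_j-y_j)<3(\lambda/4+1)h .
\]
This gives $\lambda<16$, a contradiction.
\end{proof}

If an application of Lemma~\ref{le:split} ever produces a satisfying assignment, the algorithm of Lemma~\ref{le:sound} returns it. From now on we assume that every application produces an index, and we call the corresponding split \emph{balanced}.

\begin{lemma}\label{le:zoom}
Let $W$ be open and of depth at most $k-20$. One can find an open descendant $W'$, twenty levels below $W$, such that for every interval $J$ of the ruler tree,
\[
4\le\lambda_W(J)\le15\quad\Longrightarrow\quad16\le\lambda_{W'}(J)<M .
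\]
\end{lemma}

\begin{proof}
Put $W_0=W$. Given an open $W_j$ with $j<20$, take a balanced split of it, using~\eqref{eq:own} and Lemma~\ref{le:split}. A realization of the three points involved shows that one of the two parts is open. Call that part $W_{j+1}$, and put $W'=W_{20}$.

Let $4\le\lambda_W(J)\le15$. The intervals $W_0,\dots,W_{20}$ and $J$ have at most $24$ ends in total, so they have a common realization. Let $\ell_j$ and $h_j$ be the real length and the step of $W_j$ in it. Fix $j<20$ and put $\lambda=\lambda_{W_j}(W_j)\ge20$. By~\eqref{eq:step}, $\ell_j<(\lambda+1)h_j$, and both parts of the split of $W_j$ have real length greater than $(\lambda/4-1)h_j$. Since $(\lambda/4-1)/(\lambda+1)\ge4/21>1/6$, we get $1/6<\ell_{j+1}/\ell_j<5/6$. Therefore
\[
38<(6/5)^{20}<\ell_0/\ell_{20}<6^{20},
\]
and~\eqref{eq:step} gives $9<h_0/h_{20}<4\cdot6^{20}$. The real length of $J$ lies between $3h_0$ and $16h_0$, and hence between $27h_{20}$ and $64\cdot6^{20}h_{20}$. The conclusion follows from~\eqref{eq:step}, because $M=216\cdot6^{20}$.
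\end{proof}

\begin{proof}[Proof (of Lemma~\ref{le:sound})]
A \emph{ruler} for an open interval $W$ is a sequence $J_0,\dots,J_{t-1}$ of intervals of the ruler tree such that $J_i$ has ends $(y_i,y_{i+1})$, where $y_0=\zero$, and $4\le\lambda_W(J_i)\le15$ for all $i$.

Suppose that an interval $J$ of the ruler tree has depth at most $k-161$ and satisfies $16\le\lambda_W(J)<M$. Split it in a balanced way, and keep splitting every part whose $\lambda_W$-value is at least $16$. Each part has value at least $4$ and at most $3/4$ of the value of its parent. Since $(4/3)^{161}>6^{23}$, the process stops within $161$ levels. It replaces $J$ by at least two consecutive intervals with values in $[4,15]$. We call this \emph{refining} $J$.

Let $W$ be the root of the window tree. The two roots have the same ends, so by~\eqref{eq:own} we can refine the root of the ruler tree. This gives a ruler with at least two intervals. Given a ruler for an open $W$, pass to the interval $W'$ of Lemma~\ref{le:zoom} and refine every member of the ruler with respect to $W'$. The result is a ruler for $W'$ with at least twice as many intervals. After $d-1$ such rounds we have an open interval $W$, with ends $(w,w')$, and a ruler for it with $t\ge2^d$ intervals. No depth has exceeded $161d=k$, and each interval has been split at most once.

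Put $n_0=0$ and $n_{i+1}=n_i+\lambda_W(J_i)$. Let $P_{ij}$ be the patch in the label $s(w,w',y_i,y_j)$. Define a map on the square of side $n_t\ge2^d$ by
\[
T'(a,b)=P_{ij}(a-n_i,\,b-n_j)\qquad\text{for }n_i\le a<n_{i+1},\ \ n_j\le b<n_{j+1}.
\]
We check that $T'$ is a tiling. A realization of $\{w,w',\zero\}$ gives $T'(0,0)=T(0,0)=\sigma_0$.

Next, take $a,b,i,j$ as above with $a+1<n_t$, and realize $\{w,w',y_i,y_{i+1},y_j\}$. Let $\pos$ be the position function of $W$ in this realization. Then $\pos(\xi(y_{i+1}))-\pos(\xi(y_i))=n_{i+1}-n_i$. It follows that
\[
T'(a',b)=T\bigl(\pos(\xi(y_i))+a'-n_i,\ \pos(\xi(y_j))+b-n_j\bigr)
\]
for both $a'=a$ and $a'=a+1$, including the case $a+1=n_{i+1}$. Thus $T'(a,b)$ and $T'(a+1,b)$ occur as horizontal neighbours in $T$, and the pair belongs to $H_1$. The vertical condition follows in the same way from a realization of $\{w,w',y_i,y_j,y_{j+1}\}$.
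\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:hard})]
The gap and the $\alpha^2$-rounding are given by Lemma~\ref{le:gap}. Given $m$, let $d$ be the least positive integer with $2^d\ge\pi(m)$, and put $k=161d=O(\log m)$.

(1) The instance $I(F_0,k)$ has size $m^{O(1)}$. By Lemma~\ref{le:complete}, a $\beta$-rounding returns an assignment of value at most $\beta\alpha^{-2}<1$. As $F_0$ is unsatisfiable, Lemma~\ref{le:sound} produces a tiling. Lemma~\ref{le:tiles} turns it into a witness for $m$.

(2) By the Cook--Levin theorem we can compute in time $m^{O(1)}$ a satisfiable 3-CNF formula $F$, each of whose satisfying assignments yields a witness for $m$. The instance $I(F,k)$ has size $m^{O(\log m)}$ and optimum $\alpha^{-2}$. A $\beta$-approximation returns an assignment of value less than $1$, in time quasi-polynomial in $m$. Both outcomes of Lemma~\ref{le:sound} yield a witness.
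\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:equiv})]
The same argument proves both versions. The implication $(1)\Rightarrow(2)$ is immediate, and $(2)\Rightarrow(3)$ is Theorem~\ref{thm:hard} with $\alpha=331$. For $(3)\Rightarrow(1)$, fix rationals $\alpha\ge\gap(\Gamma)$ and $\epsilon\in(0,1]$ with $(1+\epsilon)\alpha\le\beta$. Given an instance with $m$ constraints, choose $N=O(m)$ as in Lemma~\ref{le:round}. Solve the search problem of Lemma~\ref{le:support} for this $N$, and try every operation in the support.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:exp})]
Take a set $Y\in(\mathrm{NEXP}\cap\mathrm{coNEXP})\setminus\mathrm{EXP}$. Choose an integer $c\ge1$ such that membership and non-membership of a string $x$ in $Y$ have certificates that can be checked in time $O(2^{|x|^c})$. Let $m(x)$ be the integer with binary expansion $1x10^{|x|^c}$; it determines $x$. A witness for $m(x)$ is a bit saying whether $x\in Y$, together with a certificate. For all other integers the witness is the empty string. This defines a problem $Q\in\TF$. A quasi-polynomial-time algorithm for $Q$ would put $Y$ in EXP. Now apply Theorem~\ref{thm:hard}.
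\end{proof}

\section{Conclusion}

For every finite-valued language with a finite gap, polynomial-size circuits round BLP to within any $\epsilon$ of that gap. The same statement for uniform algorithms is equivalent to the tractability of $\TF$. If $\mathrm{EXP}\ne\mathrm{NEXP}\cap\mathrm{coNEXP}$, then the gap is not always the threshold for finding solutions in polynomial time, even in the presence of equality.

Our results leave three questions unanswered. First, the languages of Theorem~\ref{thm:hard} are not $\{0,1\}$-valued, and we have not decided whether the ratio $\gap(\Gamma)+\epsilon$ can be reached without advice for every Min CSP. Second, $\alpha^2$ is the exact threshold for our languages, but other languages with gap $\alpha$ might be harder still. Third, the reduction in Theorem~\ref{thm:hard}(2) has quasi-polynomial size. A reduction of polynomial size would extend the polynomial-time equivalence in Corollary~\ref{cor:equiv} from rounding to approximation.

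\end{document}
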